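# Mass transport of driven inelastic Maxwell mixtures to all orders in the gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear response of the mass fluxes is obtained for a mixture of any number of inelastic Maxwell gases driven by a stochastic bath with friction. Earlier exact results for this model concern two species and first order in a formal gradient expansion. Here, the Chapman–Enskog expansion in the density gradients is constructed to all orders around any homogeneous steady state that is stable against uniform temperature changes. Every coefficient follows from a finite algebraic recursion. The series is proved to converge at small wave number, and to give the fluxes of the linearized Boltzmann equation up to an error that decays exponentially in time. The diffusion matrix and its first correction are given in closed form. For two species, the steady state is shown to be unique and stable at long wavelengths for all values of the parameters. For three species it can be unstable, even if the bath has a single temperature. The determinant of the diffusion matrix is always positive, so the onset of this instability is oscillatory.

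## INTRODUCTION

A granular gas loses energy in every collision, and it remains fluidized only if energy is supplied from outside. A common model of this supply is a bath that exerts a drag force and a white-noise force on each grain, much as an interstitial gas would. For a dilute mixture, the result is a set of inelastic Boltzmann equations with Fokker–Planck terms.

For inelastic hard spheres (IHS), the transport coefficients of these equations have been estimated by truncating Sonine expansions. This was done at Navier–Stokes order for dilute binary mixtures [1, 2], and later for multicomponent suspensions at moderate density [3]. Studies based on these approximations found the homogeneous steady state of binary mixtures to be linearly stable in the systems examined [2, 4].

No such truncation is needed for inelastic Maxwell models (IMM) [5, 6], in which the collision rate does not depend on the relative velocity. Khalil and Garzó [7] obtained the exact first-order mass flux of a driven binary mixture of IMM. They later determined all its Navier–Stokes coefficients, also for time-dependent reference states [8]. Burnett coefficients are known for a single undriven gas of IMM [9].

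These works leave open the higher orders for mixtures, and also whether the gradient series converges and represents actual solutions. Convergence is not automatic. The linear Chapman–Enskog series converges for elastic hard spheres [10], but it diverges for the BGK model [11], whose collision rate is velocity independent like that of IMM.

The aim of this paper is to settle these questions for linear mass transport near the steady state. Friction damps momentum and energy, so the species densities are the only conserved fields, and we take them as the hydrodynamic variables. There are three results.

1. For any number of species, the mass fluxes around a thermally stable state (defined below) are given by a *convergent* gradient series, up to an exponentially decaying transient, Eq. (21). Each coefficient is computable in finitely many steps. The first two are given by Eqs. (22) and (25).
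2. Every binary mixture has a unique steady state, which is thermally stable and linearly stable at long wavelengths.
3. Long-wavelength stability fails for some ternary mixtures.

The derivation uses Bobylev's transform for Maxwell interactions [12] and the invariance equation for hydrodynamic manifolds [13]. As in McLennan's work [10], convergence follows because streaming is a relatively bounded perturbation. Here that bound is supplied by the drag force instead of the collisions.

The paper is organized as follows. The model and its steady states are studied first. The Chapman–Enskog solution is then constructed and its convergence is proved. Next, the mass flux is evaluated and applied to binary and ternary mixtures. The last section discusses the scope of the results.

## KINETIC DESCRIPTION

Consider $s$ species in $d\ge2$ dimensions, with masses $m_i$, diameters $\sigma_i$, and coefficients of restitution $0<\alpha_{ij}=\alpha_{ji}\le1$. In the rest frame of the bath, the distribution functions obey

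$$
\partial_tf_i+\mathbf v\cdot\nabla f_i-\gamma_i\frac{\partial}{\partial\mathbf v}\cdot(\mathbf vf_i)-\frac{\xi_i^2}{2}\frac{\partial^2f_i}{\partial v^2}=\sum_{j=1}^sJ_{ij}[f_i,f_j].\tag{1}
$$

The constants $\gamma_i>0$ and $\xi_i^2>0$ are arbitrary. The thermostat of Refs. [7, 8] is the case $\gamma_i=\gamma_{\rm b}/m_i^\beta$, $\xi_i^2=\xi_{\rm b}^2/m_i^\lambda$.

The collision operator acts on a test function $g$ as

$$
\int d\mathbf v\,gJ_{ij}=\frac{\omega_{ij}}{n_j}\int d\mathbf v\,d\mathbf v_*\,f_i(\mathbf v)f_j(\mathbf v_*)\,\langle g(\mathbf v')-g(\mathbf v)\rangle,\tag{2}
$$

where $\langle\cdot\rangle$ is the average over the unit vector $\widehat{\boldsymbol\sigma}$, and

$$
\mathbf v'=\mathbf v-2\ell_{ij}[(\mathbf v-\mathbf v_*)\cdot\widehat{\boldsymbol\sigma}]\widehat{\boldsymbol\sigma},\qquad \ell_{ij}=\frac{m_j}{m_i+m_j}\frac{1+\alpha_{ij}}2\in(0,1).
$$

Species $i$ has number density $n_i$, mass density $\rho_i=m_in_i$, and mean velocity $\mathbf U_i$. With $\rho=\sum_i\rho_i$, the flow velocity is $\mathbf U=\sum_i\rho_i\mathbf U_i/\rho$. The mass flux is $\rho_i\mathbf U_i$ relative to the bath and $\mathbf j_i=\rho_i(\mathbf U_i-\mathbf U)$ relative to the flow. The partial temperatures $T_i$ and pressures $p_i$ are defined by

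$$
u_i\equiv\frac{T_i}{m_i}=\frac1{dn_i}\int d\mathbf v\,|\mathbf v-\mathbf U|^2f_i,\qquad p_i=n_iT_i .
$$

The collision frequencies are those of Refs. [6, 7], evaluated at the actual local partial temperatures:

$$
\omega_{ij}=\frac{\Omega_d}{\sqrt\pi}\,n_j\sigma_{ij}^{d-1}\sqrt{2(u_i+u_j)},\qquad \nu_{ij}\equiv\frac{2\ell_{ij}\omega_{ij}}d .\tag{3}
$$

Here $\Omega_d$ is the total solid angle and $\sigma_{ij}=(\sigma_i+\sigma_j)/2$. Note that $\rho_i\nu_{ij}=\rho_j\nu_{ji}$. We write $\omega_i=\sum_j\omega_{ij}$.

The moment generating functions $\Phi_i(\boldsymbol\eta)=\int d\mathbf v\,e^{\boldsymbol\eta\cdot\mathbf v}f_i$ satisfy

$$
\partial_t\Phi_i+\nabla\cdot\nabla_\eta\Phi_i=-\gamma_i\boldsymbol\eta\cdot\nabla_\eta\Phi_i+\frac{\xi_i^2}2\eta^2\Phi_i+\sum_j\frac{\omega_{ij}}{n_j}\big\langle\Phi_i(\boldsymbol\eta-\boldsymbol\eta_{ij})\Phi_j(\boldsymbol\eta_{ij})-n_j\Phi_i(\boldsymbol\eta)\big\rangle,\tag{4}
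$$

with $\boldsymbol\eta_{ij}=2\ell_{ij}(\boldsymbol\eta\cdot\widehat{\boldsymbol\sigma})\widehat{\boldsymbol\sigma}$. Expanding the squares gives

$$
\frac{|\boldsymbol\eta-\boldsymbol\eta_{ij}|^2}{m_i}+\frac{|\boldsymbol\eta_{ij}|^2}{m_j}=\frac{\eta^2-2\ell_{ij}(1-\alpha_{ij})(\boldsymbol\eta\cdot\widehat{\boldsymbol\sigma})^2}{m_i}\le\frac{\eta^2}{m_i}.\tag{5}
$$

This inequality controls the moments of every degree. Let $T_*=\max_im_i\xi_i^2/(2\gamma_i)$ be the highest bath temperature, and let $r_i=\sqrt{m_i/T_*}$. For an $s$-tuple $P$ of complex homogeneous polynomials of degree $q$, define

$$
\|P\|=\max_i\ \max_{\boldsymbol\eta\in\mathbb R^d,\ |\boldsymbol\eta|\le r_i}|P_i(\boldsymbol\eta)|.\tag{6}
$$

At fixed collision frequencies, the relaxation of the moments of degree $q\ge1$ is governed by the operator

$$
(\Lambda_qP)_i=q\gamma_iP_i+\sum_j\omega_{ij}\big\langle P_i(\boldsymbol\eta)-P_i(\boldsymbol\eta-\boldsymbol\eta_{ij})-P_j(\boldsymbol\eta_{ij})\big\rangle.\tag{7}
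$$

*Every eigenvalue $\mu$ of $\Lambda_q$ satisfies* $\operatorname{Re}\mu\ge q\min_i\gamma_i$. To see this for $q\ge2$, observe that for $|\boldsymbol\eta|\le r_i$ Eq. (5) implies

$$
|P_i(\boldsymbol\eta-\boldsymbol\eta_{ij})|+|P_j(\boldsymbol\eta_{ij})|\le\|P\|\left(\frac{|\boldsymbol\eta-\boldsymbol\eta_{ij}|^q}{r_i^q}+\frac{|\boldsymbol\eta_{ij}|^q}{r_j^q}\right)\le\|P\|.
$$

Evaluating the eigenvalue equation where the maximum in Eq. (6) is attained gives $|\mu-q\gamma_i-\omega_i|\le\omega_i$, which proves the claim. For $q=1$, the operator acts on $P_i=\boldsymbol\eta\cdot\mathbf U_i$ through the friction matrix

$$
(\mathsf F\mathbf U)_i=\gamma_i\mathbf U_i+\sum_j\nu_{ij}(\mathbf U_i-\mathbf U_j),\tag{8}
$$

and Gershgorin's theorem applies. In particular, $\det\mathsf F>0$.

### STEADY HOMOGENEOUS STATES

In a steady homogeneous state, the mean velocities and the traceless second moments vanish, because $\Lambda_1$ and $\Lambda_2$ are invertible. The remaining second-degree part of Eq. (4) reads

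$$
\mathcal E_i\equiv2\gamma_iu_i+\sum_jC_{ij}-\xi_i^2=0,\qquad C_{ij}=2\nu_{ij}\,[u_i-\ell_{ij}(u_i+u_j)].\tag{9}
$$

Since $\ell_{ij}\le m_j/(m_i+m_j)$, one has $C_{ij}\ge2\nu_{ij}(T_i-T_j)/(m_i+m_j)$, with equality for elastic pairs. Applying this to the hottest species shows that every solution has all $T_i\le T_*$.

On the box $0\le T_j\le2T_*$, the function $\mathcal E_i$ is negative on the face $T_i=0$ and positive on the face $T_i=2T_*$. The Brouwer degree of $\mathcal E$ is therefore one, and Eq. (9) has a solution.

Each solution comes from an actual distribution. Fix the $\omega_{ij}$ at that solution and put $\Phi_i=n_i\varphi_i$. The integral form of the steady equation is

$$
\varphi_i(\boldsymbol\eta)=\sum_j\omega_{ij}\int_0^\infty dt\,\exp\Big[-\omega_it+\frac{\xi_i^2\eta^2}{4\gamma_i}(1-e^{-2\gamma_it})\Big]\big\langle\varphi_i\big(e^{-\gamma_it}(\boldsymbol\eta-\boldsymbol\eta_{ij})\big)\,\varphi_j\big(e^{-\gamma_it}\boldsymbol\eta_{ij}\big)\big\rangle.\tag{10}
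$$

We solve it by iteration, as is customary for Maxwell models [12, 14]. The right side preserves order, and it maps generating functions of isotropic probability laws to functions of the same kind. By Eq. (5), it maps the tuple $\exp(T_*\eta^2/2m_i)$ below itself. The iterates of this tuple therefore decrease to a solution. By the continuity theorem for generating functions, the limit describes probability laws with all exponential moments finite. These laws have densities, since Eq. (10) expresses them as mixtures of Gaussians.

Because every $\Lambda_q$ is invertible, all the moments are uniquely determined. In particular, the temperatures of this solution are those from which we started.

Now introduce the matrices

$$
K_{ij}=\frac{\partial\mathcal E_i}{\partial u_j}\bigg|_{n_1,\dots,n_s},\qquad\mathsf N=\mathsf K\operatorname{diag}(u_i),\qquad\mathsf M=\mathsf N-\mathsf C.\tag{11}
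$$

Small uniform temperature perturbations obey $\partial_t\delta u=-\mathsf K\,\delta u$. We call the steady state *thermally stable* if all eigenvalues of $\mathsf K$ have positive real part. This is the only hypothesis made on the state, and it is shown below to hold automatically for $s=2$.

Since $C_{ij}\propto n_j$, differentiating Eq. (9) along the steady states gives $\mathsf N\,\delta\ln u=-\mathsf C\,\delta\ln n$. Hence

$$
S_{ij}\equiv\frac{\partial\ln p_i}{\partial\ln n_j},\qquad\mathsf S=\mathsf I-\mathsf N^{-1}\mathsf C=\mathsf N^{-1}\mathsf M.\tag{12}
$$

With $x_{ij}=u_i/(u_i+u_j)$, the off-diagonal entries are

$$
N_{ij}=-\nu_{ij}u_j(3\ell_{ij}-x_{ij}),\qquad M_{ij}=-\nu_{ij}(u_i+u_j)\big[(1-\ell_{ij})x_{ij}(2-x_{ji})+\ell_{ij}x_{ji}^2\big]<0.\tag{13}
$$

The diagonal entries follow from the row sums. As $C_{ij}$ is homogeneous of degree $3/2$ in $u$, Euler's identity and Eq. (9) give

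$$
\sum_jM_{ij}=2\gamma_iu_i+\frac12\sum_jC_{ij}=\gamma_iu_i+\frac{\xi_i^2}2>0.\tag{14}
$$

Thus, at every steady state, $\mathsf M$ is strictly diagonally dominant with positive diagonal. In particular, $\det\mathsf M>0$.

## CHAPMAN–ENSKOG SOLUTION TO ALL ORDERS

We perturb a thermally stable state by writing $\Phi_i=n_i[\varphi_i+e^{\mathrm i\mathbf k\cdot\mathbf r}\psi_i(\boldsymbol\eta,t)]$. The amplitudes of the fields are

$$
a_i\equiv\frac{\delta n_i}{n_i}=\psi_i(\mathbf 0),\qquad\mathbf U_i=\nabla_\eta\psi_i(\mathbf 0),\qquad\delta u_i=\frac1d\nabla_\eta^2\psi_i(\mathbf 0)-u_ia_i .
$$

Linearization of Eq. (4) gives

$$
\partial_t\psi=(\mathcal L+z\partial)\psi,\qquad z=-\mathrm ik,\qquad\partial=\widehat{\mathbf k}\cdot\nabla_\eta,\tag{15}
$$

where

$$
\begin{aligned}
(\mathcal L\psi)_i={}&-\gamma_i\boldsymbol\eta\cdot\nabla_\eta\psi_i+\frac{\xi_i^2}2\eta^2\psi_i\\
&+\sum_j\omega_{ij}\big\langle\psi_i(\boldsymbol\eta-\boldsymbol\eta_{ij})\varphi_j(\boldsymbol\eta_{ij})+\varphi_i(\boldsymbol\eta-\boldsymbol\eta_{ij})\psi_j(\boldsymbol\eta_{ij})-\psi_i(\boldsymbol\eta)-a_j\varphi_i(\boldsymbol\eta)\big\rangle\\
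&+\sum_j\omega_{ij}\frac{\delta u_i+\delta u_j}{2(u_i+u_j)}\big\langle\varphi_i(\boldsymbol\eta-\boldsymbol\eta_{ij})\varphi_j(\boldsymbol\eta_{ij})-\varphi_i(\boldsymbol\eta)\big\rangle .
\end{aligned}\tag{16}
$$

The last line comes from the temperature dependence of $\omega_{ij}$.

### THE LINEARIZED OPERATOR

Let $\psi^{[q]}$ be the part of degree $q$ in the Taylor series of $\psi$, and set

$$
\|\psi\|=\sum_{q\ge0}\|\psi^{[q]}\|,\qquad\|\psi\|_1=\sum_{q\ge1}q\,\|\psi^{[q]}\|.
$$

The first norm defines a Banach space $X=\mathbb C^s\oplus X_+$, where $X_+$ consists of the series without constant term. We denote the two projections by $\Pi_0$ and $\Pi_+$. The subspace of $X_+$ on which the second norm is finite is $X_+^1$.

This setting includes every perturbation with $\int d\mathbf v\,e^{2r_i|\mathbf v|}|\delta f_i|<\infty$, since its transform lies in $\mathbb C^s\oplus X_+^1$. The linearized dynamics preserves this class. Indeed, the Fokker–Planck evolution with streaming is bounded in this weighted norm on finite time intervals. The collision terms are bounded as well, because $r_i|\mathbf v'|\le r_i|\mathbf v|+r_j|\mathbf v_*|$ by Eq. (5).

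Kellogg's inequality [15] states that a real homogeneous polynomial of degree $q$, bounded by one on the unit ball, has gradient bounded by $q$ there. Applying it to $\operatorname{Re}(e^{\mathrm i\theta}\psi_i^{[q]})$ for all $\theta$ gives

$$
\|\partial\psi\|\le v_0\|\psi\|_1,\qquad v_0=\max_ir_i^{-1}.\tag{17}
$$

The operator $\mathcal L$ takes values in $X_+$, by conservation of particle number. Let $\mathcal L_+$ be its restriction to $X_+$, with domain $X_+^1$. The drag term multiplies $\psi_i^{[q]}$ by $-q\gamma_i$, so it generates an analytic semigroup and has compact resolvent.

All the other terms of Eq. (16) are bounded on $X$. This is because $\varphi\in X$, the norm is submultiplicative, and Eq. (5) keeps $\boldsymbol\eta-\boldsymbol\eta_{ij}$ and $\boldsymbol\eta_{ij}$ in the balls of radii $r_i$ and $r_j$. Therefore $\mathcal L_+$ also generates an analytic semigroup and has compact resolvent [16].

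Moreover, $\mathcal L$ never lowers the degree. The lowest-degree part of an eigenfunction of $\mathcal L_+$ is thus an eigenvector of a diagonal block. The blocks are:

- $-\Lambda_q$ for $q\ne2$;
- $-\Lambda_2$ on traceless quadratic polynomials;
- $-\mathsf K$ on isotropic quadratic polynomials.

All their eigenvalues have negative real part, and those of $-\Lambda_q$ lie to the left of $-q\min_i\gamma_i$. Hence the spectrum of $\mathcal L_+$ lies in $\operatorname{Re}\zeta\le-2\varepsilon$ for some $\varepsilon>0$. In particular,

$$
\Gamma\equiv v_0\,\|\mathcal L_+^{-1}\|_{X_+\to X_+^1}<\infty .
$$

### THE NORMAL SOLUTION AND ITS CONVERGENCE

A normal solution depends on time only through the densities, so $\psi=a+H(z)a$ with a linear map $H(z):\mathbb C^s\to X_+^1$. Equation (15) then gives $\partial_ta=z\Pi_0\partial Ha$, together with the invariance equation

$$
\mathcal L|_{\mathbb C^s}+\mathcal L_+H+z\Pi_+\partial H=zH\,\Pi_0\partial H.\tag{18}
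$$

The Chapman–Enskog expansion $H=\sum_{n\ge0}z^nH_n$ turns this into the recursion

$$
\mathcal L_+H_0=-\mathcal L|_{\mathbb C^s},\qquad\mathcal L_+H_{n+1}=-\Pi_+\partial H_n+\sum_{l=0}^nH_l\,\Pi_0\partial H_{n-l}.\tag{19}
$$

Let $h_n$ be the norm of $H_n:\mathbb C^s\to X_+^1$. Equations (17) and (19) imply

$$
h_{n+1}\le\Gamma\Big(h_n+\sum_{l=0}^nh_lh_{n-l}\Big).
$$

Thus $\sum_nh_n|z|^n$ is majorized by the power series solution of $h=h_0+\tau(h+h^2)$, with $\tau=\Gamma|z|$. The discriminant of this quadratic is $1-(2+4h_0)\tau+\tau^2$, whose roots are real and larger than $1/(2+4h_0)$. Consequently, *the Chapman–Enskog series converges and solves Eq. (18) for*

$$
k\le k_0=\frac1{\Gamma(2+4h_0)}.\tag{20}
$$

It remains to show that other solutions approach the normal form. For any solution of Eq. (15), put $y=\Pi_+\psi-Ha$. By Eq. (18),

$$
\partial_ta=z\Pi_0\partial Ha+z\Pi_0\partial y,\qquad\partial_ty=\big[\mathcal L_++z(\Pi_+-H\Pi_0)\partial\big]y .
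$$

The second equation is closed. On a sector $|\arg(\zeta+\varepsilon)|\le\pi/2+\theta_0$ with small $\theta_0>0$, the resolvent of $\mathcal L_+$ is uniformly bounded from $X_+$ to $X_+^1$, and it is $O((1+|\zeta|)^{-1})$ on $X_+$. By Eq. (17), the added term has norm $O(k)$ from $X_+^1$ to $X_+$. A Neumann series therefore preserves both resolvent bounds for $k\le k_1$, with some $0<k_1\le k_0$.

The contour integral for the semigroup then yields

$$
\|y(t)\|\le\text{const}\times e^{-\varepsilon t}\,\|\psi|_{t=0}\|,
$$

uniformly for $k\le k_1$.

## MASS FLUX

The velocities $\mathbf U_i$ are the first-degree coefficients of $\psi=a+Ha+y$. Since $\mathcal L$ preserves parity in $\boldsymbol\eta$ and $\partial$ reverses it, induction in Eq. (19) shows that $H_n$ has the parity of $n$. By isotropy, $H_{2n+1}^{[1]}=(\widehat{\mathbf k}\cdot\boldsymbol\eta)\mathsf D_n$ for real $s\times s$ matrices $\mathsf D_n$. This gives the main result.

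*For any number of species, any thermally stable steady state, and all $k\le k_1$, every solution of Eq. (15) in $X$ satisfies*

$$
\boxed{\ \rho_i\mathbf U_i=-\mathrm i\mathbf k\,\rho_i\sum_{j=1}^sD_{ij}(k)\frac{\delta n_j}{n_j}+O(e^{-\varepsilon t}),\qquad\mathsf D(k)=\sum_{n=0}^\infty(-k^2)^n\,\mathsf D_n .\ }\tag{21}
$$

*The series converges, and the error is uniform in $k$ for initial data bounded in $X$.*

In Eq. (19), the terms of $H_{n+1}$ up to degree $q$ involve only the terms of $H_0,\dots,H_n$ up to degree $q+1$. Hence $\mathsf D_n$ is found by solving finitely many linear algebraic equations, and it requires only the steady moments up to degree $2n+2$. Its entries are rational functions of $\gamma_i$, $\xi_i^2$, $u_i$, $\ell_{ij}$, and $\omega_{ij}$.

### THE FIRST TWO DIFFUSION MATRICES

The equation for $H_0$ is the derivative of the steady moment equations with respect to the densities. Write $\varphi_i=1+u_i\eta^2/2+w_i\eta^4/8+\cdots$. Then

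$$
H_0=\frac{\eta^2}2\mathsf V+\frac{\eta^4}8\mathsf V'+\cdots,\qquad\mathsf V=\operatorname{diag}(u_i)\,\mathsf S,\qquad V'_{ij}=\frac{n_j}{n_i}\frac{\partial(n_iw_i)}{\partial n_j}.
$$

The first-degree part of the equation for $H_1$ is $\mathsf F\mathsf D_0=\mathsf V$. Therefore

$$
\mathsf D_0=\mathsf F^{-1}\operatorname{diag}(u_i)\,\mathsf N^{-1}\mathsf M,\qquad\det\mathsf D_0=\frac{\det\mathsf M}{\det\mathsf F\,\det\mathsf K}>0.\tag{22}
$$

At this order $\rho_i(\mathsf F\mathbf U)_i=-\nabla p_i$. For $s=2$, these two equations imply

$$
\Big(\nu_{12}+\nu_{21}+\frac{\rho_2\gamma_1+\rho_1\gamma_2}\rho\Big)\mathbf j_1=-\nabla p_1+\frac{\rho_1}\rho\nabla(p_1+p_2)-\frac{\rho_1\rho_2}\rho(\gamma_1-\gamma_2)\mathbf U .
$$

This is the first-order equation for the mass flux in Ref. [7] when the local energy unbalance vanishes. In particular, it reproduces the velocity diffusion coefficient $D_U$ found there.

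An initial energy unbalance belongs to the transient in Eq. (21), but it can also be kept as an independent field. Let $\mu$ be a simple eigenvalue of $\mathsf K$, with eigenvector $\chi$, and suppose that $-\mu$ is not an eigenvalue of any other block of $\mathcal L$. By Eq. (17), $\mathcal L+z\partial$ is a holomorphic family of type (A), so this simple mode also has a convergent expansion in $z$ [17]. If its amplitude is $\vartheta$, the first-degree part of the first-order eigenvalue equation adds $-[(\mathsf F-\mu)^{-1}\chi]_i\nabla\vartheta$ to $\mathbf U_i$.

To obtain $\mathsf D_1$, define

$$
E_{ij}=2\ell_{ij}(\widehat{\boldsymbol\eta}\cdot\widehat{\boldsymbol\sigma})^2,\qquad B_{ij}=\frac{|\boldsymbol\eta_{ij}|^2}{\eta^2}=2\ell_{ij}E_{ij},\qquad A_{ij}=\frac{|\boldsymbol\eta-\boldsymbol\eta_{ij}|^2}{\eta^2}=1-2E_{ij}+B_{ij}.
$$

All the averages below follow from $\langle E_{ij}\rangle=2\ell_{ij}/d$ and $\langle E_{ij}^2\rangle=12\ell_{ij}^2/[d(d+2)]$. The fourth-degree part of the steady equation determines the $w_i$:

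$$
4\gamma_iw_i+\sum_j\omega_{ij}\big\langle(1-A_{ij}^2)w_i-B_{ij}^2w_j\big\rangle=2\xi_i^2u_i+2\sum_j\omega_{ij}\langle A_{ij}B_{ij}\rangle u_iu_j.\tag{23}
$$

Put $\eta_\parallel=\widehat{\mathbf k}\cdot\boldsymbol\eta$ and $Y=\eta_\parallel^2-\eta^2/d$. For $b\in\mathbb C^s$, and up to terms of degree four or higher, Eq. (16) gives

$$
\mathcal L(\eta_\parallel b)=-\eta_\parallel\mathsf Fb+\tfrac12\eta_\parallel\eta^2\mathsf Gb,\qquad\mathcal L(Yb)=-Y\mathsf Wb,\qquad\mathcal L(\eta_\parallel\eta^2b)=-\eta_\parallel\eta^2\mathsf Qb,
$$

where

$$
\begin{aligned}
(\mathsf Gb)_i&=\xi_i^2b_i+\sum_j\omega_{ij}\big\langle u_jB_{ij}(1-E_{ij})b_i+u_iA_{ij}E_{ij}b_j\big\rangle,\\
(\mathsf Wb)_i&=2\gamma_ib_i+2\sum_j\nu_{ij}\Big[b_i-\frac{2\ell_{ij}}{d+2}(b_i+b_j)\Big],\\
(\mathsf Qb)_i&=3\gamma_ib_i+\sum_j\omega_{ij}\big\langle b_i-A_{ij}(1-E_{ij})b_i-B_{ij}E_{ij}b_j\big\rangle.
\end{aligned}\tag{24}
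$$

The matrices $\mathsf W$ and $\mathsf Q$ are restrictions of $\Lambda_2$ and $\Lambda_3$, so they are invertible.

Write $H_1^{[3]}=\frac12\eta_\parallel\eta^2\mathsf Z$ and $H_2^{[2]}=\frac12\eta^2\mathsf Z_0+Y\mathsf Z_2$. The equations for $H_1$, $H_2$, and $H_3$ give, in turn,

$$
\mathsf Q\mathsf Z=\mathsf V'+\mathsf G\mathsf D_0,\qquad\mathsf K\mathsf Z_0=\frac{d+2}d\mathsf Z-\mathsf V\mathsf D_0,\qquad\mathsf W\mathsf Z_2=\mathsf Z,
$$

$$
\mathsf F\mathsf D_1=\mathsf Z_0+\frac{2(d-1)}d\mathsf Z_2-\mathsf D_0^2 .
$$

The coefficient of the third-order gradient term is therefore

$$
\mathsf D_1=\mathsf F^{-1}\Big\{\Big[\frac{d+2}d\mathsf K^{-1}+\frac{2(d-1)}d\mathsf W^{-1}\Big]\mathsf Q^{-1}(\mathsf V'+\mathsf G\mathsf D_0)-\mathsf K^{-1}\mathsf V\mathsf D_0-\mathsf D_0^2\Big\}.\tag{25}
$$

As a check, a single elastic gas has $D_0=u/\gamma$ and $Z=u^2/\gamma$, so that

$$
D_1=-\frac{d-1}d\,\frac{u^2}{\gamma^3}\,\frac{\omega}{\omega+(d+2)\gamma}.
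$$

This vanishes at $\omega=0$, where the exact decay rate of the Kramers equation is $uk^2/\gamma$. For $\omega\to\infty$ it agrees with the slow root of $\zeta(\zeta+\gamma)=-uk^2[1+(2/d)\zeta/(\zeta+2\gamma)]$, which is the dispersion relation of the Euler equations coupled to the bath.

### BINARY MIXTURES

For $k\le k_1$, the spectrum of $\mathcal L+z\partial$ in $\operatorname{Re}\zeta>-\varepsilon$ consists only of eigenvalues of $-k^2\mathsf D(k)$. If all eigenvalues of $\mathsf D_0$ have positive real part, every perturbation with small $k\neq0$ decays. If one has negative real part, there is a growing mode at every small $k\ne0$. Physical perturbations excite that mode, because the transforms of polynomials times Gaussians are dense in $X$.

We now show that the first alternative always holds for $s=2$. Take any steady state, without assuming thermal stability, and let $j$ denote the species other than $i$. Define

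$$
x_i=x_{ij},\qquad\ell_i=\ell_{ij},\qquad\delta_i=x_i-\ell_i,\qquad e_i=\ell_i-\frac{\delta_i}2,\qquad g_i=\frac{\gamma_i}{\nu_{ij}}.
$$

Divide row $i$ of $\mathsf C$, $\mathsf N$, and $\mathsf M$ by $2\nu_{ij}(u_1+u_2)$. This leaves $\mathsf S$ unchanged, and we keep the same letters for the rescaled matrices. Then $C_{ij}=\delta_i$ and $c_i\equiv C_{ii}\ge0$, while Eqs. (13) and (14) become

$$
\begin{gathered}
N_{ij}=-x_je_i,\qquad M_{ij}=-(x_je_i+\delta_i)<0,\\
M_{ii}=g_ix_i+\frac{c_i}2+x_i(1-e_i),\qquad N_{ii}=M_{ii}+c_i,\\
R_i\equiv M_{ii}+M_{ij}=g_ix_i+\frac{c_i+\delta_i}2>0 .
\end{gathered}\tag{26}
$$

In particular, $N_{ii}\ge M_{ii}>R_i>0$.

Observe that $e_1+e_2=(1+3\alpha_{12})/4\in(0,1]$. Thus either $e_1e_2\le0$, or both $e_i$ are positive and $M_{ii}>x_i(1-e_i)\ge x_ie_j$. In both cases,

$$
M_{11}M_{22}>x_1x_2e_1e_2=N_{12}N_{21}.\tag{27}
$$

Hence $\det\mathsf N>0$. The matrix $\mathsf K$ has positive diagonal and positive determinant, so the state is thermally stable. Moreover, every zero of $\mathcal E$ has index $+1$. Since the total degree is one, the steady state is unique.

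By Eq. (22), only the trace of $\mathsf D_0$ remains to be examined. Inverting $\mathsf F$ gives

$$
\operatorname{tr}\mathsf D_0=\frac{p_1\Theta_1+p_2\Theta_2}{\rho_1\nu_{12}(g_1+g_2+g_1g_2)},\qquad\Theta_i=(1+g_j)S_{ii}+S_{ij}.
$$

By symmetry, it suffices to prove $\Theta_1>0$. Equation (12) gives

$$
\Theta_1\det\mathsf N=g_2(N_{22}M_{11}-N_{12}M_{21})+(N_{22}R_1-N_{12}R_2).\tag{28}
$$

If $e_1\le0$, then $N_{12}\ge0$ and the first parenthesis is positive. The second is also positive, because $N_{12}\le-e_1<\delta_1/2<R_1$ and $R_2<N_{22}$.

If $e_1>0$, we rearrange Eq. (28) as

$$
\Theta_1\det\mathsf N=g_2(N_{22}M_{11}-x_1x_2e_1e_2)+N_{22}R_1+x_2e_1(R_2-g_2\delta_2).
$$

The first term is positive by Eq. (27), and the second is positive. The last term is clearly positive if $\delta_2\le0$. If $\delta_2>0$, it is positive because $R_2>g_2x_2>g_2\delta_2$.

Thus $\mathsf D_0$ has positive trace and determinant. *For all masses, diameters, densities, coefficients of restitution, and bath parameters, a binary mixture has exactly one homogeneous steady state with finite exponential moments. Equation (21) holds around this state, and the state is linearly stable at all sufficiently long wavelengths.*

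### TERNARY MIXTURES

This stability does not extend to $s=3$. Take equal diameters $\sigma$, $\gamma_i=\gamma_{\rm b}$, and $\xi_i^2=\xi_{\rm b}^2/m_i$. This is the thermostat $\beta=0$, $\lambda=1$ of Refs. [7, 8], for which all species have the same bath temperature. Choose

$$
m_2=100\,m_1,\qquad n_2=9\,n_1,\qquad\alpha_{11}=\tfrac45,\qquad\text{all other }\alpha_{ij}=1.\tag{29}
$$

We fix $\xi_{\rm b}^2$ and select $\gamma_{\rm b}$, $n_3$, and $m_3$, in that order.

First consider the algebraic equations (9) for species 1 and 2 alone, at $\gamma_{\rm b}=0$. Here $\ell_1=100/101$, $\ell_2=1/101$, $c_2=0$, $e_1+e_2=1$, and $\delta\equiv\delta_2=-\delta_1$. Also,

$$
c_1=\frac{\sqrt2\,(1-\alpha_{11}^2)}{8\ell_1}\,\frac{n_1}{n_2}\,x_1^{3/2}<0.0072 .
$$

The ratio of the two equations (9) is $(c_1-\delta)/\delta=n_1/n_2$, that is,

$$
\delta=\ell_1-x_1=\tfrac9{10}c_1 .
$$

This has a root $x_1\in(0,\ell_1)$ by continuity. The remaining equation fixes $u_1+u_2$ in terms of $\xi_{\rm b}^2$. At the root, $x_2=\ell_2+\delta<0.0165$, so $u_1/u_2>49$.

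The rescaled matrices are

$$
\mathsf N=\begin{pmatrix}\frac32c_1+x_1e_2&-x_2e_1\\-x_1e_2&x_2e_1\end{pmatrix},\qquad\mathsf C=\begin{pmatrix}c_1&-\delta\\\delta&0\end{pmatrix},\qquad\det\mathsf N=\tfrac32c_1x_2e_1>0 .
$$

Since $x_1<e_1$ and $0<e_2<x_2$, Eq. (12) yields

$$
S_{11}=1-\frac23\Big(1+\frac9{10}\Big)=-\frac4{15},\qquad S_{22}=1+\frac35\,\frac{x_1e_2}{x_2e_1}<\frac85 .
$$

Consequently,

$$
\sqrt{u_1}\,S_{11}+\sqrt{u_2}\,S_{22}<\sqrt{u_2}\Big(-\frac{28}{15}+\frac85\Big)<0.\tag{30}
$$

By the implicit function theorem, the left side stays negative for small $\gamma_{\rm b}>0$. Fix such a value, and label the matrices of this binary mixture by the subscript B.

Next add species 3, with any fixed density $n_3$, and let $m_3\to\infty$. For $i=1,2$, elasticity gives

$$
m_iC_{i3}=\frac{2m_i\nu_{i3}(T_i-T_3)}{m_i+m_3},\qquad m_3C_{3i}=\frac{2m_3\nu_{3i}(T_3-T_i)}{m_i+m_3},\qquad C_{33}=0 .
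$$

Both exchange terms are $O(1/m_3)$, since $\nu_{3i}=O(1/m_3)$. The equations $m_i\mathcal E_i=0$ are smooth in the temperatures, the densities, and $1/m_3$. At $1/m_3=0$ they split into the binary equations and $2\gamma_{\rm b}T_3=\xi_{\rm b}^2$.

The implicit function theorem therefore gives a steady state for large $m_3$, with $\mathsf S\to\mathsf S_{\rm B}\oplus1$ and $u_3\to0$. The eigenvalues of $\mathsf K$ tend to those of $\mathsf K_{\rm B}$ and to $2\gamma_{\rm b}$, so this state is thermally stable.

Momentum exchange with the heavy species survives in the limit:

$$
\nu_{i3}\to n_3\bar\nu\sqrt{u_i},\qquad\bar\nu=\frac{2\sqrt2\,\Omega_d\sigma^{d-1}}{d\sqrt\pi}.
$$

The third row of $\mathsf F$ tends to $(0,0,\gamma_{\rm b})$. Hence

$$
\begin{aligned}
\lim_{m_3\to\infty}\operatorname{tr}\mathsf D_0&=\operatorname{tr}\Big\{\big[\mathsf F_{\rm B}+n_3\bar\nu\operatorname{diag}(\sqrt{u_1},\sqrt{u_2})\big]^{-1}\operatorname{diag}(u_1,u_2)\,\mathsf S_{\rm B}\Big\}\\
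&=\frac{\sqrt{u_1}\,S_{{\rm B},11}+\sqrt{u_2}\,S_{{\rm B},22}}{n_3\bar\nu}+O(n_3^{-2}).
\end{aligned}\tag{31}
$$

By Eq. (30), this is negative for large $n_3$. Fix such an $n_3$, and then take $m_3$ large but finite. The trace of $\mathsf D_0$ is then negative, so some eigenvalue has negative real part.

*There are therefore ternary mixtures in a single-temperature bath whose homogeneous steady state is thermally stable, yet linearly unstable at every sufficiently long wavelength.* All the inequalities are strict. The instability thus occupies an open set of parameters, which includes mixtures with every $\alpha_{ij}<1$.

Finally, Eq. (22) forbids a zero eigenvalue of $\mathsf D_0$, for any $s$. Along a continuous family of thermally stable states, eigenvalues can cross the imaginary axis only as nonzero conjugate pairs. The long-wavelength instability must therefore set in through oscillating density waves.

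## DISCUSSION

The exact mass flux of driven IMM was previously known for two species at first order in the gradients [7, 8]. Its linear response to density gradients has been determined here for any number of species and to all orders. The expansion converges, and the approach to the normal solution has been proved instead of assumed. The reason is that drag relaxes a moment of degree $q$ at a rate proportional to $q$, which matches the growth of the streaming term in Eq. (17).

The long-wavelength stability reported for dilute binary mixtures of IHS at Navier–Stokes order [2] has an exact counterpart for IMM, valid over the whole parameter space. Two is the largest number of species for which such a statement holds in general.

The ternary example has a simple interpretation. Species 2 absorbs power from the bath and passes it to species 1, which dissipates it. A local excess of species 1 then lowers its own partial pressure, as expressed by $S_{11}<0$. In a binary mixture, species 2 follows species 1 and restores the heating. Heavy elastic particles hold species 2 back without removing its energy, and the perturbation grows.

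Negative compressibility is a known cause of phase separation in vibrated granular media [18]. Oscillatory instabilities of conserved densities are familiar from nonreciprocal mixtures [19]. In the present model, an instability of this kind arises from the dilute Boltzmann equation with uniform driving.

The results are limited to linear perturbations of small wave number, and they require nonzero friction. For $s\ge3$, thermal stability remains a hypothesis, to be checked on the explicit $s\times s$ matrix $\mathsf K$. No claim is made for IHS, whose mass flux couples to higher velocity moments through the collisions. Whether hard spheres show the ternary instability, and which nonlinear patterns it produces, are open questions.

## REFERENCES

1. N. Khalil and V. Garzó, Phys. Rev. E **88**, 052201 (2013).
2. N. Khalil and V. Garzó, Phys. Rev. E **97**, 022902 (2018).
3. R. Gómez González, N. Khalil, and V. Garzó, Phys. Rev. E **101**, 012904 (2020).
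4. R. Gómez González and V. Garzó, arXiv:2107.00282 (2021); arXiv:2209.10869 (2022).
5. E. Ben-Naim and P. L. Krapivsky, Phys. Rev. E **61**, R5 (2000); A. V. Bobylev, J. A. Carrillo, and I. M. Gamba, J. Stat. Phys. **98**, 743 (2000).
6. V. Garzó, J. Stat. Phys. **112**, 657 (2003).
7. N. Khalil and V. Garzó, *Mass transport of driven inelastic Maxwell mixtures*, arXiv:1809.06082 (2018); see also AIP Conf. Proc. **2132**, 130004 (2019).
8. N. Khalil and V. Garzó, J. Phys. A **53**, 355002 (2020), arXiv:1910.12679.
9. N. Khalil, V. Garzó, and A. Santos, Phys. Rev. E **89**, 052201 (2014).
10. J. A. McLennan, Phys. Fluids **8**, 1580 (1965).
11. M. Kooshkbaghi, arXiv:2603.24611 (2026).
12. A. V. Bobylev, Sov. Sci. Rev. C Math. Phys. **7**, 111 (1988).
13. A. N. Gorban and I. Karlin, Bull. Amer. Math. Soc. **51**, 187 (2014); F. Kogelbauer and I. Karlin, arXiv:2306.07103 (2023).
14. C. Cercignani, R. Illner, and C. Stoica, J. Stat. Phys. **105**, 337 (2001).
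15. O. D. Kellogg, Math. Z. **27**, 55 (1928).
16. K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, New York, 2000), Secs. II.4 and III.1.
17. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, Berlin, 1976), Chap. VII, Secs. 1–2.
18. M. Argentina, M. G. Clerc, and R. Soto, Phys. Rev. Lett. **89**, 044301 (2002).
19. S. Saha, J. Agudo-Canalejo, and R. Golestanian, Phys. Rev. X **10**, 041009 (2020); Z. You, A. Baskaran, and M. C. Marchetti, Proc. Natl. Acad. Sci. USA **117**, 19767 (2020).
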